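\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\bbE}{{\mathbb E}}

\begin{document}

\title{A short proof of the DeBiasio--Nelsen theorem on monochromatic cycle partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DeBiasio and Nelsen proved that if the edges of an $n$-vertex graph with minimum degree at least $(3/4+o(1))n$ are colored red and blue, then its vertex set can be partitioned into a red cycle and a blue cycle. Letzter later removed the error term. Both proofs combine Szemer\'edi's regularity lemma with absorption and a long case analysis.

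We give a short, self-contained proof of the theorem of DeBiasio and Nelsen which relies only on K\H{o}nig's theorem and Chernoff's bound. The main idea is to absorb the edges of a matching whose colors are irrelevant, so that expansion is needed only in the union of the two colors.
\end{abstract}

\section{Introduction}

A \emph{$2$-colored graph} is a graph in which each edge is red or blue. As usual in this area, the empty set and a single vertex count as cycles of either color, and an edge counts as a cycle of its own color. A \emph{cycle partition} of a $2$-colored graph consists of a red cycle and a blue cycle such that every vertex lies on exactly one of them.

Lehel conjectured that every $2$-colored $K_n$ has a cycle partition. For large $n$ this was confirmed by \L uczak, R\"odl, and Szemer\'edi \cite{LRS} with the regularity lemma, and by Allen \cite{Al} without it. Bessy and Thomass\'e \cite{BT} then settled all $n$.

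Balogh, Bar\'at, Gerbner, Gy\'arf\'as, and S\'ark\"ozy \cite{BBGGS} conjectured that minimum degree greater than $3n/4$ is already enough. They showed that minimum degree $(3/4+o(1))n$ gives disjoint red and blue cycles which miss only $o(n)$ vertices. DeBiasio and Nelsen \cite{DN} covered every vertex under the same hypothesis.

\begin{theorem}[DeBiasio, Nelsen]\label{main}
For every $\gamma>0$ there is $n_0$ such that every $2$-colored graph $G$ on $n\geq n_0$ vertices with $\delta(G)\geq (3/4+\gamma)n$ has a partition into a red cycle and a blue cycle.
\end{theorem}

Building on their method, Letzter \cite{Let} proved by a considerably longer argument that $\delta(G)\geq 3n/4$ suffices for large $n$. These are the only proofs of Theorem \ref{main} that we know of. Both pass through connected matchings in a reduced graph. Both also need one absorber for monochromatic components which are nearly bipartite and another for those which are not, and the possible combinations have to be handled separately.

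Here we prove Theorem \ref{main} with no regularity lemma, one absorber, and one extremal case. We do not recover Letzter's exact bound.

\subsection{Notation}

Red is color $1$, blue is color $2$, and $G_i$ is the spanning subgraph of $G$ formed by the edges of color $i$. We write $\deg(v,A)$ for the number of neighbors of $v$ in $A$. For vertex sets $A$ and $B$, \emph{which may intersect}, $e_H(A,B)$ is the number of ordered pairs $(a,b)\in A\times B$ with $ab\in E(H)$. A subscript $i$, as in $\deg_i$ or $e_i$, refers to $G_i$. A graph is \emph{null} if it has no vertices.

The notation $\alpha\ll\beta$ means that $\alpha$ is positive and sufficiently small in terms of $\beta$. Constants implied by $O(\cdot)$ may depend on the fixed parameters, but not on $n$.

\section{A sharpness example}

The following example from \cite{BBGGS} shows that the constant $3/4$ cannot be lowered. Take four disjoint cliques $K_1,\dots,K_4$ of order $n/4$, colored arbitrarily. Join $K_1$ to $K_2$ and $K_3$ to $K_4$ completely in red, and join $K_2$ to $K_3$ and $K_4$ to $K_1$ completely in blue. Every degree is $3n/4-1$, and a red cycle and a blue cycle together meet at most three of the cliques.

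\section{Outline of the proof of Theorem \ref{main}}

We look for a red subgraph $H_1$ and a blue subgraph $H_2$, each well connected, whose \emph{union} is an expander. We call the union a frame, provided that one of $H_1,H_2$ has connecting paths of both parities. In Section \ref{sec:structure} we show that $G$ has a spanning frame, unless one color becomes a frame after removing a short cycle of the other color, or one color has a sparse balanced cut. In the last case we find the cycles directly.

It remains to find a cycle partition of a frame. A fractional perfect matching yields a partition into $O(n^{2/3})$ monochromatic paths, which we join into two cycles through a random reservoir (Section \ref{sec:proof}). To cover the unused part of the reservoir, note that nearly every edge $uv$ of a frame lies on many monochromatic $4$-cycles $uxyv$. If $xy$ has been placed on the cycle of its color, then we may later replace it by $xuvy$. It is therefore enough for the uncovered vertices to have a perfect matching among such prepared edges, whatever their colors. A subdivided chain of triangles guarantees this (Section \ref{sec:absorb}). We never need to ask whether $H_1$ or $H_2$ is close to bipartite.

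Several ingredients are borrowed. From \cite{DN} we take the use of one well connected subgraph in each color, the process of maximal extension, the greedy treatment of vertices which see almost only one color, and the direct treatment of the balanced bipartite case. Our expanders are a form of the robust expanders of K\"uhn, Osthus, and Treglown \cite{KOT}, whose Hamiltonicity was proved without regularity by Lo and Patel \cite{LP}; see also DeBiasio \cite{D}. Frames are analogous to the Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LS}. Absorption with a reservoir is due to R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}, chains of triangles go back to Erd\H{o}s, Gy\'arf\'as, and Pyber \cite{EGP}, and building an absorber on a template with flexible matchings is an idea of Montgomery \cite{M}. Robustly matchable subgraphs are used for cycle partitions, together with regularity, in \cite{KLLP,DP}. The random cyclic labels in Section \ref{sec:proof} follow Alon's work on linear arboricity \cite{Alon}.

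\section{Preliminary material}

We use two standard results.

\begin{lemma}[K\H{o}nig]\label{konig}
In a bipartite graph, the maximum size of a matching equals the minimum size of a set of vertices meeting every edge.
\end{lemma}

\begin{lemma}[Chernoff]\label{chernoff}
If $X$ is a binomial random variable, then $\Pr(|X-\bbE X|\geq \bbE X/2)\leq 2e^{-\bbE X/12}$.
\end{lemma}

\subsection{Definitions and an observation}

\begin{definition}[$\alpha$-expander]
A graph $H$ on $n$ vertices is an \emph{$\alpha$-expander} if $e_H(A,B)\geq\alpha|A||B|$ for all $A,B\subseteq V(H)$ with $|A|+|B|\geq n$.
\end{definition}

Taking $A=\{v\}$ and $B=V(H)$ shows that such a graph has $\delta(H)\geq\alpha n$.

\begin{observation}\label{delete}
Let $H$ be an $\alpha$-expander on $n$ vertices. If $H'$ is obtained from $H$ by deleting at most $\alpha n/5$ vertices, or by deleting the edges of a subgraph with maximum degree at most $\alpha n/5$, then $H'$ is an $\alpha/2$-expander.
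\end{observation}

\begin{proof}
Let $F$ be the set of deleted vertices, and let $A,B\subseteq V(H')$ satisfy $|A|\leq|B|$ and $|A|+|B|\geq n-|F|$. Then $|B|\geq 2n/5$, so $e_{H'}(A,B)\geq e_H(A,B\cup F)-|A|\alpha n/5\geq\alpha|A||B|/2$.
\end{proof}

\begin{definition}[$\alpha$-linked]
A subgraph $J$ of an $n$-vertex graph is \emph{$\alpha$-linked} if all degrees in $J$ are at least $\alpha n$ and, for all distinct $u,v\in V(J)$ and every set $F$ of at most $\alpha n$ vertices, $J$ contains a $u,v$-path of length between $2$ and $1/\alpha$ with no internal vertex in $F$. It is \emph{strongly $\alpha$-linked} if, in addition, it is not null and the parity of the length can always be prescribed.
\end{definition}

\begin{definition}[$\alpha$-frame]
A $2$-colored graph $H$ is an \emph{$\alpha$-frame} if it is an $\alpha$-expander and is the union of a red $\alpha$-linked subgraph $H_1$ and a blue $\alpha$-linked subgraph $H_2$, at least one of which is strongly $\alpha$-linked. The other may be null.
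\end{definition}

\section{Connecting and absorbing}\label{sec:absorb}

\subsection{Connecting}

The following argument is standard for robust expanders; compare \cite[Section 3]{LP}.

\begin{lemma}[Connecting Lemma]\label{connect}
Let $1/n\ll\beta\ll\alpha$. Every $\alpha$-expander $H$ on $n$ vertices is strongly $\beta$-linked.
\end{lemma}

\begin{proof}
Fix distinct vertices $u,v$ and a set $F$ with $|F|\leq\beta n$, and put $\mu=\alpha/2$. By Observation \ref{delete}, $H'=H-(F\cup\{u,v\})$ is a $\mu$-expander, say on $m$ vertices. Both $u$ and $v$ have at least $\mu n$ neighbors in $H'$. Let $N_1=N(u)\cap V(H')$, and let $N_{j+1}$ be the set of vertices of $H'$ with at least $\mu^2n/2$ neighbors in $N_j$. We show by induction that
\[
m-|N_{j+1}|\leq(1-\mu/2)(m-|N_j|).
\]
If $|N_j|=m$, this follows from $\delta(H')\geq\mu m$. Otherwise let $B$ consist of the $m-|N_j|$ vertices of $H'$ with the fewest neighbors in $N_j$. Since $|N_j|\geq|N_1|\geq\mu n$,
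\[
\mu|N_j||B|\leq e_{H'}(N_j,B)\leq|N_j||B\cap N_{j+1}|+\mu|N_j||B|/2.
\]
So $N_{j+1}$ contains at least $\mu|B|/2>0$ vertices of $B$, and hence every vertex of $H'$ outside $B$. This proves the inequality.

Consequently, for some $\ell$ depending only on $\alpha$, the vertex $v$ has neighbors in both $N_\ell$ and $N_{\ell+1}$. Walking greedily back through the sets $N_j$ to $u$ gives paths of lengths $\ell+1$ and $\ell+2$.
\end{proof}

\subsection{Absorbing}

\begin{lemma}[Absorbing Lemma]\label{absorb}
Let $1/n\ll\alpha$, let $H=H_1\cup H_2$ be an $\alpha$-frame on $n$ vertices, and let $Z$ be a set of at most $2n/\log n$ vertices. There are a set $T\supseteq Z$ and paths $P_1\subseteq H_1$, $P_2\subseteq H_2$, pairwise disjoint and with $O(n/\log n)$ vertices in total, such that
\begin{enumerate}
\item $P_i$ has an edge unless $H_i$ is null, and
\item whenever $Z'\subseteq Z$ and $|T\setminus Z'|$ is even, the set $V(P_1)\cup V(P_2)\cup(T\setminus Z')$ can be partitioned into paths $P_1'\subseteq H_1$ and $P_2'\subseteq H_2$, where $P_i'$ has the same ends as $P_i$.
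\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\beta$ with $1/n\ll\beta\ll\alpha$. A \emph{socket} for an edge $uv$ of $H_i$ is an edge $xy$ such that $uxyv$ is a path in $H_i$. Call an edge \emph{good} if, for every set $F$ of at most $\beta n$ vertices, it has a socket disjoint from $F$. Otherwise call it \emph{bad}.

Put $k=\lceil3/\alpha\rceil$, and suppose that some vertex $u$ lies on more than $k(\beta n+1)$ bad edges of $H_i$. Then we can successively choose distinct bad edges $uv_1,\dots,uv_k$ of $H_i$, with witnessing sets $F_1,\dots,F_k$, so that $v_j\notin F_h$ for $h<j$. Each $v_j$ has at least $\alpha n/2$ neighbors in $H_i$ outside $\{u\}\cup F_1\cup\dots\cup F_k$. As $k\alpha/2>1$, some $v_h$ and $v_j$ with $h<j$ share such a neighbor $y$. But then $v_jy$ is a socket for $uv_h$ which avoids $F_h$, a contradiction. Hence the bad edges form a graph of maximum degree at most $2k(\beta n+1)\leq\alpha n/5$. By Observation \ref{delete} and Lemma \ref{connect}, the good edges form a strongly $\beta$-linked spanning subgraph of $H$.

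Write $Z=\{z_1,\dots,z_m\}$ and pick distinct vertices $a_0,\dots,a_m$ outside $Z$. Let $K$ be the auxiliary graph formed by the triangles $a_{j-1}z_ja_j$ for $1\leq j\leq m$. We make three rounds of greedy choices, all possible because only $O(n/\log n)$ vertices are ever used. First, replace each edge of $K$ by a path of good edges of odd length at most $1/\beta$, obtaining a subdivision $K^*\subseteq H$ of $K$, and put $T=V(K^*)$. Second, choose disjoint sockets outside $T$, one for each edge of $K^*$. Third, for each non-null $H_i$, take the sockets of color $i$ and one further unused edge of $H_i$, and join them into a path $P_i\subseteq H_i$ by paths of length at most $1/\alpha$ through unused vertices.

Now let $Z'$ be as in (ii). The graph $K-Z'$ has a Hamiltonian path, obtained from $a_0z_1a_1\dots z_ma_m$ by skipping $Z'$. Its order is even, since each subdivided edge has an even number of internal vertices. So $K-Z'$ has a perfect matching $M$. In $K^*$, take the first, third, \dots\ edges of each path which replaces an edge of $M$, and the second, fourth, \dots\ edges of each remaining path. This is a perfect matching of $K^*-Z'$. For each of its edges $uv$, replace the socket $xy$ on $P_1$ or $P_2$ by the path $xuvy$.
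\end{proof}

\section{Finding a frame}\label{sec:structure}

Throughout this section,
\[
1/n\ll\alpha\ll\nu\ll\eta\ll\ep\ll\gamma,
\]
and $G$ is a $2$-colored graph on a set $V$ of $n$ vertices with $\delta(G)\geq(3/4+\gamma)n$. Thus
\begin{equation}\label{deg}
\deg(v,X)\geq|X|-n/4+\gamma n\quad\text{for all }v\in V\text{ and }X\subseteq V.
\end{equation}

\begin{lemma}[Structural lemma]\label{structure}
At least one of the following holds.
\begin{enumerate}
\item $G$ has a cycle partition.
\item For some $i$, there is a cycle $C$ of color $3-i$ on at most $\eta n$ vertices such that $G_i-V(C)$ is an $\alpha$-frame.
\item Some spanning subgraph of $G$ is an $\alpha$-frame.
\end{enumerate}
\end{lemma}

We prepare for the proof with three claims. The first says that a failure of expansion in one color produces the following structure in the other.

\begin{definition}[Core]
A \emph{core of color $i$} is a pair $(S,Y)$ of possibly intersecting vertex sets such that $|Y|\geq(1/2-\ep)n$, every $s\in S$ has $\deg_{3-i}(s,Y)<\eta n$, and every $y\in Y$ has $\deg_i(y,S)\geq\nu n$. The core is \emph{odd} if $Y\setminus F$ spans an edge of color $i$ whenever $|F|\leq\nu n$.
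\end{definition}

\begin{claim}\label{cores}
If Lemma \ref{structure}(ii) fails, then there is a core of each color, and one of the two is odd.
\end{claim}

\begin{proof}
We first find sets $S$ and $B$ such that $\deg_1(s,B)<\eta n$ for all $s\in S$ and
\begin{equation}\label{hole}
|S|\geq\eta n/4,\qquad |B|\geq(1/2-\eta)n,\qquad |S|+|B|\geq(1-\eta)n.
\end{equation}
Let $D=\{v:\deg_1(v)<\eta n\}$. If $|D|\geq\eta n/4$, take $S=D$ and $B=V$. Otherwise, since any two vertices of $D$ have at least $n/2$ common blue neighbors, we can greedily cover $D$ by a blue cycle $C$ on at most $2|D|\leq\eta n/2$ vertices. The graph $R=G_1-V(C)$ has $\delta(R)\geq\eta n/2$. It is not a $\nu$-expander, for then Lemma \ref{connect} would make it an $\alpha$-frame. So there are $A,B\subseteq V(R)$ with $|A|\leq|B|$, $|A|+|B|\geq|V(R)|$, and $e_1(A,B)<\nu|A||B|$. Some vertex of $A$ has fewer than $\nu n$ red neighbors in $B$, whence $|A|\geq|V(R)\setminus B|\geq(\eta/2-\nu)n$. Discarding from $A$ the at most $\nu n/\eta$ vertices with $\eta n$ or more red neighbors in $B$ leaves a set $S$ satisfying \eqref{hole}.

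Let $Y=\{y\in B:\deg_2(y,S)\geq\nu n\}$. If $|S|\geq n/4$, then by \eqref{deg} each vertex of $B\setminus Y$ has at least $\gamma n/2$ red neighbors in $S$. As $e_1(S,B)\leq\eta n^2$, we get $|B\setminus Y|\leq2\eta n/\gamma$. If $|S|<n/4$, then $|B|\geq(3/4-\eta)n$, so by \eqref{deg} each vertex of $S$ has at least $n/2$ blue neighbors in $B$. Hence $|S|n/2\leq|S||Y|+\nu n^2$, which gives $|Y|\geq(1/2-4\nu/\eta)n$. In both cases $|Y|\geq(1/2-\ep/2)n$, and $(S,Y)$ is a blue core.

By symmetry there is also a red core, so we are done if $(S,Y)$ is odd. If it is not, then some $Y'\subseteq Y$ with $|Y'|\geq|Y|-\nu n\geq(1/2-\ep)n$ spans no blue edge. By \eqref{deg} we have $\delta(G_1[Y'])\geq n/4$, so $(Y',Y')$ is an odd red core.
\end{proof}

Given a core $(S,Y)$ of color $i$, start with $S\cup Y$ and, for as long as possible, add a vertex with at least $\nu n$ neighbors of color $i$ in the current set. Following \cite{DN}, we call the final set a \emph{maximal extension}.

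\begin{claim}\label{extend}
If $V_i$ is a maximal extension of a core $(S,Y)$ of color $i$, then $G_i[V_i]$ is $\alpha$-linked. If the core is odd, then $G_i[V_i]$ is strongly $\alpha$-linked.
\end{claim}

\begin{proof}
We work in $G_i[V_i]$. By \eqref{deg}, each vertex of $S$ has at least $|Y|-(1/4-\gamma+\eta)n\geq(|Y|+\gamma n)/2$ neighbors in $Y$. So all degrees are at least $\nu n$, and any two vertices of $S$ have at least $\gamma n$ common neighbors.

List $V_i$ with $S\cup Y$ first and the other vertices in the order in which they were added. Suppose that at most $\nu n/2$ vertices are forbidden. From a vertex outside $S\cup Y$, a step to its earliest permitted neighbor moves at least $\nu n/2$ places back in the list. From a vertex of $Y$ we can step to a permitted vertex of $S$. Thus, given distinct $u,v$ and a set $F\subseteq V\setminus\{u,v\}$ with $|F|\leq\alpha n$, we find disjoint paths of length at most $2/\nu+1$ which avoid $F$ and lead from $u$ and $v$ to vertices $u',v'\in S$. Join $u'$ to $v'$ through an unused common neighbor outside $F$.

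If the core is odd, we may instead pick an edge $yy'$ in $Y$, neighbors $s,s'\in S$ of $y,y'$ respectively, and common neighbors $x$ of $u',s$ and $x'$ of $s',v'$, all distinct, unused, and outside $F$. The path $u'xsyy's'x'v'$ has length $7$ rather than $2$, so both parities occur.
\end{proof}

The third claim deals with the extremal case.

\begin{claim}\label{cut}
Suppose that $\{U_0,W_0\}$ is a partition of $V$ with $|U_0|,|W_0|\geq(1/2-\ep)n$ and $e_i(U_0,W_0)\leq\ep^2n^2$ for some $i$. Then $G$ has a cycle partition.
\end{claim}

\begin{proof}
Say $i=2$. Call a vertex \emph{typical} if it has at most $2\ep n$ blue neighbors across the partition. At most $\ep n$ vertices are atypical, and by \eqref{deg} every typical vertex has at least $(1/4+\gamma-3\ep)n$ red neighbors across. Remove the set $D=\{v:\deg_1(v)<\gamma n/3\}$, whose members are all atypical. Every other atypical vertex has at least $\gamma n/6$ red neighbors in one of $U_0,W_0$; place it on the opposite side. We obtain a partition $\{U,W,D\}$ of $V$ with $|U|\geq|W|\geq(1/2-2\ep)n$. In the red bipartite graph between $U$ and $W$, all degrees are at least $\gamma n/7$, and typical vertices have degree at least $(1/4+\gamma/2)n$. By \eqref{deg}, each vertex of $D$ has at least $(1/4+\gamma/2)n$ blue neighbors in $W$, so any two have at least $\gamma n$ common blue neighbors there.

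Put $k=|U|-|W|+|D|=n-2|W|\leq4\ep n$. We greedily construct a blue cycle $C$ covering $D$ and a disjoint red path $Q$ with ends $x\in U$ and $y\in W$, on at most $7\ep n$ vertices in total, which leave equally many vertices of $U$ and $W$ uncovered.

If $U$ contains a red path of length $k$, extend it by a red edge into $W$ to get $Q$, and let $C$ alternate between $D$ and $|D|$ other vertices of $W$. This leaves $|W|-|D|-1$ vertices on each side.

Otherwise $k\geq1$ and $U$ spans at most $kn$ red edges. Then $U'=\{u\in U:\deg_1(u,U)<\gamma n/3\}$ omits at most $6k/\gamma$ vertices of $U$. By \eqref{deg}, each vertex of $U'\cup D$ has at least $(1/4+\gamma/2)n$ blue neighbors in $U'$, so any two have at least $\gamma n/2$ common blue neighbors there. If $D=\emptyset$, let $C$ be a blue cycle on $k$ vertices of $U'$. If $D\neq\emptyset$, take a blue path alternating between $D$ and $|D|-1$ vertices of $W$, and close it into $C$ with $k-1$ vertices of $U'$ (when $k=1$, the path is a single vertex and is already a cycle). Either way the sides are now balanced, and we let $Q$ be a red edge between them which avoids $C$.

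Let $J$ be the red bipartite graph between $U$ and $W$, with $V(C)$ and the interior of $Q$ deleted and with the edge $xy$ added if it is absent. Its sides have the same size $m\leq n/2$. It suffices to find a Hamiltonian cycle of $J$ through $xy$, since we can then replace $xy$ by $Q$.

We use the closure argument of Bondy and Chv\'atal \cite{BC}. Suppose that $a,b$ are non-adjacent vertices on opposite sides with degree sum at least $m+2$. Then adding $ab$ does not affect whether the desired cycle exists. Indeed, if $a_1b_1\dots a_mb_m$ is a Hamiltonian path from $a$ to $b$ through $xy$, then $ab_j$ and $a_jb$ are both edges for at least two indices $j$. For one of them $a_jb_j\neq xy$, and exchanging $a_jb_j$ for these two edges gives the cycle. So we may add all edges between typical vertices on opposite sides. Typical vertices then have degree at least $m-\ep n$, and all vertices have degree at least $(\gamma/7-7\ep)n\geq\ep n+2$. Hence we may add all edges with a typical end, and after that all remaining edges between the sides. The complete bipartite graph has the desired cycle.
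\end{proof}

\begin{proof}[Proof of Lemma \ref{structure}]
Suppose that (i) and (ii) fail. Let $V_1,V_2$ be maximal extensions of the cores from Claim \ref{cores}, and put $H_i=G_i[V_i]$ and $X_i=V\setminus V_i$. By Claim \ref{extend}, it suffices to show that $H=H_1\cup H_2$ is a spanning $\alpha$-expander.

Call an edge of color $i$ \emph{lost} if it joins $V_i$ to $X_i$. By maximality, at most $\nu n^2$ edges of each color are lost. Since $|V_i|\geq(1/2-\ep)n$ and (i) fails, Claim \ref{cut} gives $|X_i|<(1/2-\ep)n$ for both $i$.

Every edge between $V_1\setminus V_2$ and $V_2\setminus V_1$ is lost. If both sets had size at least $n/4$, then \eqref{deg} would give at least $\gamma n^2/4$ such edges. So we may assume that $|V_1\setminus V_2|<n/4$, and hence $|V_1\cap V_2|>n/4$. By \eqref{deg}, every vertex has at least $\gamma n/2$ neighbors in $V_1\cap V_2$ of some one color $i$, and so lies in $V_i$ by maximality. Therefore $H$ is spanning, $\delta(H)\geq\gamma n/2$, $X_1\cap X_2=\emptyset$, and $|X_2|<n/4$.

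Let $A,B\subseteq V$ satisfy $|A|\leq|B|$ and $|A|+|B|\geq n$. If $|A|\leq\gamma n/4$, then $B$ omits at most $\gamma n/4$ vertices, so $e_H(A,B)\geq|A|\gamma n/4\geq\alpha|A||B|$. Otherwise put
\[
(A',B')=\begin{cases}(A\setminus X_1,\ B\setminus X_2)&\text{if }|A\setminus X_1|\geq\ep n,\\ (A\cap X_1,\ B\setminus X_1)&\text{if }|A\setminus X_1|<\ep n.\end{cases}
\]
Both sets have size at least $\ep n$. One of them has size at least $n/4$, because $|B'|\geq n/4$ in the first case and $|A'|+|B'|\geq n-\ep n-|X_1|\geq n/2$ in the second. Thus $e_G(A',B')\geq\ep\gamma n^2$ by \eqref{deg}. No edge between $A'$ and $B'$ lies inside $X_1$ or inside $X_2$, so each is either lost or in $H$. Hence $e_H(A,B)\geq(\ep\gamma-4\nu)n^2\geq\alpha|A||B|$.
\end{proof}

\section{From fractional matchings to cycles}\label{sec:proof}

\subsection{Partitioning a frame}

The next lemma takes the place of the regularity lemma.

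\begin{lemma}\label{paths}
Let $1/n\ll\alpha$. Every $2$-colored $\alpha$-expander $H$ on $n$ vertices has a vertex partition into $O(n^{2/3})$ monochromatic paths.
\end{lemma}

\begin{proof}
Put $d=\lfloor\alpha n/2\rfloor$. Consider the bipartite graph between two copies of $V(H)$ whose edges are the pairs $(u,v)$ with $uv\in E(H)$. We can remove $d$ perfect matchings from it one after another. Indeed, if we got stuck earlier, then Lemma \ref{konig} would give sets $A,B$ with $|A|+|B|>n$ and $e_H(A,B)<d\min\{|A|,|B|\}\leq\alpha|A||B|$. Let $w(uv)$ be the number of removed pairs among $(u,v)$ and $(v,u)$, divided by $2d$. Then $w\leq1/d$, and the weights at each vertex sum to $1$. Discard the edges of weight $0$, and define
\[
p_i(u)=\sum_v w(uv),\qquad q_i(u)=\sum_v\frac{w(uv)}{p_i(v)},
\]
where here and below $v$ runs over the neighbors of $u$ in color $i$. Note that $p_1(u)+p_2(u)=1$, and that $\sum_uq_i(u)\leq n$ by exchanging the order of summation.

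Let $t=\lceil n^{1/3}\rceil$. Independently give each vertex $u$ a label $(i,j)\in\{1,2\}\times\mathbb Z_t$, choosing $(i,j)$ with probability $p_i(u)/t$. Whenever an edge $uv$ has color $i$, the label of $u$ is $(i,j)$, and the label of $v$ is $(i,j+1)$, draw an arc from $u$ to $v$ with weight $t\,w(uv)/(p_i(u)p_i(v))$. Let $f^+(u)$ and $f^-(u)$ be the total weights of the arcs leaving and entering $u$. Given that $u$ has label $(i,j)$, each of $f^\pm(u)$ is a sum of independent random variables, and has mean $\sum_v w(uv)/p_i(u)=1$ and variance at most
\[
\sum_v\frac{t\,w(uv)^2}{p_i(u)^2p_i(v)}\leq\frac{t\,q_i(u)}{d\,p_i(u)^2}.
\]
Hence $\bbE|f^\pm(u)-1|\leq\sum_i\sqrt{tq_i(u)/d}$. By Cauchy--Schwarz $\sum_u\sqrt{q_i(u)}\leq n$, so we can fix labels for which
\[
\sigma:=\sum_u\big(|f^+(u)-1|+|f^-(u)-1|\big)\leq4n\sqrt{t/d}=O(n^{2/3}).
\]

If every arc has its tail in a set $A$ or its head in a set $B$, then $\sum_{u\notin A}f^+(u)\leq\sum_{u\in B}f^-(u)$, and so $|A|+|B|\geq n-\sigma$. By Lemma \ref{konig}, there are at least $n-\sigma$ arcs with distinct tails and distinct heads. They partition $V(H)$ into at most $\sigma$ directed paths (possibly single vertices) and some directed cycles. The labels force each path and cycle to be monochromatic, and each cycle to have length divisible by $t$. Deleting one arc from each cycle leaves at most $\sigma+n/t=O(n^{2/3})$ paths.
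\end{proof}

\begin{proposition}\label{frame}
Let $1/n\ll\alpha$. Every $\alpha$-frame $H=H_1\cup H_2$ on $n$ vertices has a vertex partition into a cycle of $H_1$ and a cycle of $H_2$.
\end{proposition}

\begin{proof}
Say that $H_1$ is strongly $\alpha$-linked. For each $i$ and all distinct $u,v\in V(H_i)$, greedily choose a family of $\lfloor\alpha^2n\rfloor$ internally disjoint $u,v$-paths in $H_i$ of lengths between $2$ and $1/\alpha$. For $i=1$, choose one such family for each parity. Put each vertex into a set $Z$ independently with probability $1/\log n$. Within a family, the paths have their interiors in $Z$ independently, each with probability at least $(\log n)^{-1/\alpha}$. By Lemma \ref{chernoff} and a union bound, we can fix $Z$ so that $|Z|\leq2n/\log n$ and every family has at least $n^{3/4}$ paths with interior in $Z$.

Take $T,P_1,P_2$ from Lemma \ref{absorb}. By Observation \ref{delete} and Lemma \ref{paths}, the rest of $H$ has a partition into $O(n^{2/3})$ monochromatic paths. Assign each of them to an $H_i$ which contains it. For $i=2$ and then for $i=1$, join $P_i$ and the paths assigned to $H_i$ into one cycle, using paths from the families with disjoint interiors in $Z$. (If $H_2$ is null, its cycle is empty.) This can be done greedily, since the set $Z'$ of vertices of $Z$ that we use has size $O(n^{2/3})$. Choose the parity of the very last connecting path so that $|T\setminus Z'|$ is even. The two cycles cover everything except $T\setminus Z'$, and replacing each $P_i$ by the path $P_i'$ from Lemma \ref{absorb} completes the partition.
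\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Choose constants as in Section \ref{sec:structure} and apply Lemma \ref{structure}. In case (i) there is nothing to prove. In case (ii), the frame $G_i-V(C)$ has a null part in color $3-i$, so Proposition \ref{frame} gives a cycle of color $i$ on $V(G)\setminus V(C)$. Together with $C$ it forms a cycle partition. In case (iii), apply Proposition \ref{frame} to the spanning frame.
\end{proof}

\section{Conclusion}

Each parameter in the proof can be taken polynomial in $\gamma$, and the conditions on $n$ hold once $\log n$ exceeds a polynomial in $1/\gamma$. So $n_0$ is at most exponential in a power of $1/\gamma$, whereas the regularity lemma gives a bound of tower type.

The constant $3/4$ enters only in Section \ref{sec:structure}, so Proposition \ref{frame} may be useful under other degree conditions. It would be interesting to know whether a stability version of Lemma \ref{structure} leads to a short proof of Letzter's exact theorem.

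\end{document}
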